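\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}

\title{Measuring preferential attachment from two snapshots of an evolving network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponent of the attachment rate $\Pi(k)\propto k^\alpha$ is often read off from the links that nodes gain during a time window. Short windows give poor statistics, and long windows give a biased result. We introduce an estimating equation that is exactly unbiased for a window of any length and uses only the degrees at its two ends. The order of the links, the arrivals of nodes, the share of internal links and the earlier history may all be unknown. We prove that the method yields Gaussian error bars, uniformly across sublinear, linear and superlinear exponents bounded away from two. Its error has the optimal order, and $K$ consecutive windows recover a fraction $1-O(1/K)$ of the information in the complete link-by-link record. For $\alpha>2$ no consistent measurement exists.
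\end{abstract}
\maketitle

Many models of evolving networks assume that a new link selects node $v$, of degree $k_v(t)$, with probability \cite{BA,KRL}
\begin{equation}
\Pi(k_v)=\frac{k_v(t)^\alpha}{Z_t},\qquad Z_t=\sum_u k_u(t)^\alpha .
\label{rule}
\end{equation}
The topology is sensitive to $\alpha$. The degree distribution is a stretched exponential for $\alpha<1$ and a power law for $\alpha=1$, while for $\alpha>1$ one hub eventually collects almost all links \cite{KRL,OS}.

Jeong, N\'eda and Barab\'asi (JNB) \cite{JNB} measured $\alpha$ from the links gained by old nodes in a window that is short compared with the age of the network. They found values between $0.79$ and $1.05$. Newman \cite{Newman} combined many such histograms, and Pham, Sheridan and Shimodaira \cite{PAFit} introduced a likelihood in which the degrees stay frozen between observations.

Error bars have been derived rigorously for special growth rules. Linear attachment is treated in \cite{GV1,Wan}, and a linear model for coarse time stamps is given in \cite{WR}. For nonlinear attachment the strongest result known to us is that of Gao and van der Vaart \cite{GV2}. They prove asymptotic normality of the maximum likelihood estimator in parametric families of strictly sublinear or affine rates, when the network is a tree and its complete history is observed. Estimators based on one snapshot \cite{GV2,GVCH,oneshot} rely on a model of the whole past growth, and the recent sublinear model of \cite{LW} needs the ordered links to identify $\alpha$. None of these limit theorems covers $\alpha>1$. Yet JNB's value for the Internet, $\alpha=1.05$ with $n\approx10^4$ links, has $(\alpha-1)\ln n\approx0.5$, so it lies in the long crossover between linear and superlinear growth \cite{KK}.

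This leaves two questions. Can $\alpha$ be measured from a few widely spaced snapshots when the growth of the network is unknown? And how accurately can this be done, if we do not know on which side of $\alpha=1$ the system lies?

Here we show that two snapshots give $\alpha$ with the same order of accuracy as a complete record of the period between them. One formula supplies the error bar in all three regimes, including the crossover. The results are analytical, and no data are analyzed.

{\it Methods:} We let time count preferential choices. In each step one node is chosen according to (\ref{rule}) and its degree rises by one. After that, new nodes may enter with any positive degrees. The list of these entries is the {\em schedule}. It is unknown to the observer and does not depend on the choices, so we treat it as fixed. Nodes present at $t=0$ are called {\em old}. We observe their degrees $k_v=k_v(0)$ and $k_v'=k_v(n)$.

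To see why the usual method needs a short window, take $N$ nodes of degree one and $N$ of degree two, with no entries and $0<\alpha<1$. The degrees can be realized as independent birth processes with rates $k^\alpha$, read at a common time $\tau$ \cite{AK}, and $\tau$ tends to a constant when $N\to\infty$ at fixed $n/N$. The mean gain of a node is $k^\alpha\tau+\frac12k^\alpha[(k+1)^\alpha-k^\alpha]\tau^2+O(\tau^3)$. The histogram, like the likelihood with frozen degrees, therefore reports $\Pi(2)/\Pi(1)$ as
\[
2^\alpha\left[1+\tfrac12(3^\alpha-2^{\alpha+1}+1)\tau+O(\tau^2)\right].
\]
The correction is negative and does not vanish as the network becomes large.

We remove it by reweighting the links. Although the time of a link is unknown, we do know that node $v$ received exactly one link at each degree $i=k_v,\dots,k_v'-1$. For a trial exponent $\beta$ put
\[
\mu(\beta)=\frac{\sum_v k_v^\beta\ln k_v}{\sum_v k_v^\beta},\qquad
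x_v(\beta)=\ln k_v-\mu(\beta),
\]
where sums run over old nodes, and define
\begin{align}
U(\beta)&=\sum_v x_v(\beta)\sum_{i=k_v}^{k_v'-1}\left(\frac{k_v}{i}\right)^{\beta},
\label{U}\\
V(\beta)&=\sum_v x_v(\beta)^2\sum_{i=k_v}^{k_v'-1}\left(\frac{k_v}{i}\right)^{2\beta}.
\label{V}
\end{align}
Given the network at time $t$, the next step adds to $U(\beta)$ on average
\begin{equation}
\frac1{Z_t}\sum_v k_v^\beta\,x_v(\beta)\,k_v(t)^{\alpha-\beta}.
\label{drift}
\end{equation}
At $\beta=\alpha$ the unobserved degrees $k_v(t)$ drop out, and the sum vanishes by the definition of $\mu$. Thus $U(\alpha)$ is a martingale of mean zero for every $n$ and every schedule, and $V(\alpha)$ is the sum of its squared increments. The ingredients are familiar: the scale $\sum_{i<k}i^{-\alpha}$ straightens the growth of a degree \cite{Davis,DM}, and centering removes an unknown common rate, as in Cox's partial likelihood \cite{Cox}. Their combination needs no information from inside the window.

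Let $D$ be the total degree at time $n$ and $L=\ln D$. Our estimate $\hat\alpha$ and its error bar $\sigma$ are given by
\begin{equation}
U(\hat\alpha)=0,\quad -\frac1L\le\hat\alpha\le2,\qquad
\sigma=\frac{\sqrt{V(\hat\alpha)}}{|U'(\hat\alpha)|}.
\label{est}
\end{equation}

{\it Measurements:} The schedule may mix the following events in any order and in changing proportions. Repeated links and loops are allowed.

(1) A new node with $m$ external links corresponds to $m$ steps followed by an entry of degree $m$.

(2) An internal link corresponds to two steps and no entry.

(3) A citation corresponds to one step, if $k$ denotes the number of citations plus one and papers enter with $k=1$.

Let $\mu_t$ be the mean of $\ln k$ under the probabilities (\ref{rule}), and set
\[
Q_t=\sum_u k_u(t)^\alpha[\ln k_u(t)-\mu_t]^2,\qquad J=\frac{nQ_0}{Z_0},
\]
where the sum includes all nodes present. Write $a=\max(1,\alpha)$. We call the window {\em $M$-regular} if
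\begin{equation}
D\le Mn,\qquad Z_0\ge n^a/M,\qquad Q_0\ge n/M .
\label{reg}
\end{equation}
The first condition says that the window contains a finite fraction of the growth. For $\alpha\le1$ the second holds whenever there are $n/M$ old nodes. The third excludes networks in which almost all degrees coincide. Nothing else is assumed about the first snapshot, which need not have been produced by (\ref{rule}).

{\it Results:} Fix $M$ and $1<\alpha_*<2$. The letters $c,C$ denote positive constants that depend only on these, and $X\asymp Y$ means $cY\le X\le CY$.

{\bf Theorem 1.} {\em As $n\to\infty$, with probability tending to one, (\ref{est}) has exactly one solution and $\sigma\asymp J^{-1/2}$. Moreover,
\begin{equation}
(\hat\alpha-\alpha)/\sigma\ \to\ {\cal N}(0,1)
\label{clt}
\end{equation}
in distribution. Both statements hold uniformly over $0\le\alpha\le\alpha_*$ and all $M$-regular windows.}

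In particular, $\hat\alpha\pm1.96\,\sigma$ is an asymptotic 95\% confidence interval even if $\alpha$ approaches one as $n$ grows. It provides tests both of $\alpha=0$ and of $\alpha=1$.

An observer who records every step, and knows the schedule, has the Fisher information $I=\sum_{t<n}\E[Q_t/Z_t]$. To compare with this benchmark, suppose that $K+1$ snapshots cut the period into $K$ windows with equally many steps. Let $\hat\alpha_j,\sigma_j$ be the results (\ref{est}) for window $j$, and let $\omega_j^2=\mu'(\hat\alpha_j)$ be computed from its opening snapshot. Put
\[
\bar\alpha=\frac{\sum_j\hat\alpha_j\omega_j/\sigma_j}{\sum_j\omega_j/\sigma_j},\qquad
\bar\sigma=\frac{(\sum_j\omega_j^2)^{1/2}}{\sum_j\omega_j/\sigma_j}.
\]

{\bf Theorem 2.} {\em In the setting of Theorem 1, assume also that there are at least $n/M$ old nodes and that the entries of any one step have total degree at most $M$.

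(a) We have $I\asymp J$. For every estimator $\tilde\alpha$ based on the complete record and every bounded nondecreasing loss $w\ge0$,
\[
\lim_{h\to\infty}\liminf_{n\to\infty}\sup_{|\beta-\alpha|\le h/\sqrt I}
\E_\beta\, w(\sqrt I\,|\tilde\alpha-\beta|)\ge\E\,w(|{\cal N}|),
\]
where ${\cal N}$ is standard normal.

(b) For fixed $K$, $(\bar\alpha-\alpha)/\bar\sigma\to{\cal N}(0,1)$ uniformly, and with probability tending to one
\[
\bar\sigma^2\le(1+C/K)/I ,
\]
where $C$ does not depend on $K$.}

Thus two snapshots lose at most a constant factor, and a number of snapshots independent of the network size makes the loss as small as desired. The next result shows that (\ref{reg}) is produced by the growth process itself.

{\bf Theorem 3.} {\em Let a network grow by (\ref{rule}) from a fixed seed. Suppose that, for some constant $B$, the entries of each step have total degree at most $B$ and that there are at least $t/B$ nodes after $t$ steps. Take snapshots after $T$ and $T+n$ steps, with $T/B\le n\le BT$.

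(a) For every $\eta>0$ there is an $M$ such that, for all large $T$ and all $0\le\alpha\le2$, the window is $M$-regular with probability at least $1-\eta$. Hence (\ref{clt}) holds uniformly for $0\le\alpha\le\alpha_*$.

(b) For fixed $0\le\alpha<2$, the order in probability of $\sigma$ is the one given in Table 1.

(c) No estimator, even one using the whole history, is consistent at two different values $\alpha>2$.}

\begin{center}
\begin{tabular}{|c||c|}
\hline
Exponent & Order of the error\\ \hline\hline
$0\le\alpha\le1$ & $n^{-1/2}$\\ \hline
$1<\alpha<2$ & $n^{\alpha/2-1}/\ln n$\\ \hline
$\alpha>2$ & no consistent estimator\\ \hline
\end{tabular}
\end{center}
{\small Table 1. Accuracy of the exponent for networks grown from a seed. Two snapshots attain these orders, and the complete record of the window does not improve them.}

\medskip
We now prove the theorems. An event holds {\em with overwhelming probability} (w.o.p.) if its failure probability decays faster than every power of $n$. We write $X\lesssim Y$ for $X\le CL^CY$, and set $\gamma=(2-\alpha_*)/4$. By (\ref{reg}),
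\[
Z_0\le Z_t\le(Mn)^a,\qquad J\ge cn^{2-a},
\]
and $k^\alpha$ has Lipschitz constant $Cn^{a-1}$ on $[1,D]$.

Two standard facts about martingales are used. By Freedman's inequality \cite{Freedman}, a martingale with increments at most $b$ and total conditional variance at most $s^2$ deviates by at most $Ls+L^2b$ w.o.p. By the central limit theorem \cite{HH}, a martingale whose increments tend uniformly to zero is asymptotically standard normal if the sum of its squared increments, or of its conditional variances, tends to one in probability.

{\it Fluctuations:} We first show that no single choice has much influence on the rest of the window.

{\bf Lemma 1.} {\em (a) Let $F$ be a function of the history whose values on any two histories differ by at most $\Lambda\max_t\sum_u|k_u(t)-\tilde k_u(t)|$. Then $|F-\E F|\lesssim\Lambda\sqrt n$ w.o.p.

(b) Every old node has $\E k_v'\le Ck_v$, and w.o.p.\ all of them have $k_v'\le L^2k_v$.}

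{\em Proof.} (a) Take two histories that first differ at a given step, and couple their later choices so that they agree as often as possible. Let $d_t$ count the disagreements. The degree vectors differ by at most $2d_t$ in $\ell_1$ norm, so the next choices disagree with probability at most $Cn^{a-1}d_t/Z_0\le Cd_t/n$. Hence $\E d_n\le(1+C/n)^n\le e^C$. The successive conditional expectations of $F$ therefore form a martingale with increments at most $C\Lambda$, and Freedman's inequality applies.

(b) A node of degree $k$ is chosen with probability at most $Ck/n$. The mean of $k(k+1)\cdots(k+p-1)$ thus grows by a factor at most $1+Cp/n$ per step, which gives $\E(k_v')^p\le(Cpk_v)^p$. Take $p=1$ for the first claim, and $p=\lceil L\rceil$ with Markov's inequality for the second. $\square$

For $\alpha>3/2$ the signal $J$ can be smaller than $\sqrt n$, so we need a sharper bound for sums such as (\ref{U}).

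{\bf Lemma 2.} {\em Let $|x_v|\lesssim1$ and $\sum_vk_v^\alpha x_v^2\le S$, where $S\ge n/M$. Let $|\psi|+|\psi'|\lesssim1$ on $[1,D]$. Put $X=nS/Z_0$ and
\[
F=\sum_vx_v\sum_{i=k_v}^{k_v'-1}\psi(i/k_v).
\]
Then $|F-\E F|\lesssim n^{-\gamma}X$ w.o.p.}

{\em Proof.} Multiply $\psi$ by a piecewise linear cutoff that equals one below $L^2$ and zero above $2L^2$. By Lemma 1(b) this leaves $F$ unchanged w.o.p., and since $|F|\lesssim n$ it changes $\E F$ by $o(1)$.

The contribution of step $t+1$ to $F$ now has conditional mean $W_t/Z_t$, where
\[
W_t=\sum_vx_vk_v^\alpha\,\phi(k_v(t)/k_v),\qquad \phi(r)=r^\alpha\psi(r),
\]
and $|\phi|+|\phi'|\lesssim1$. Its conditional second moment is $\lesssim S/Z_0$. Hence $|F-\sum_tW_t/Z_t|\lesssim\sqrt X$ w.o.p.

As a function of the current degrees, $W_t$ has Lipschitz constant
\[
\lesssim\max_v|x_v|k_v^{\alpha-1}\lesssim S^{1-1/a}.
\]
The last bound is clear for $\alpha\le1$. For $1<\alpha<2$ it follows from $|x|k^{\alpha-1}=(x^2k^\alpha)^{1-1/\alpha}|x|^{2/\alpha-1}$. Also $|W_t|\lesssim\sqrt{SZ_0}$ by the Cauchy--Schwarz inequality, and $1/Z_t$ has Lipschitz constant $Cn^{-a-1}$. So Lemma 1(a) applies to $\sum_tW_t/Z_t$ with $\Lambda\lesssim XS^{-1/a}+\sqrt{X/n}$. Altogether,
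\[
|F-\E F|\lesssim Xn^{1/2-1/a}+\sqrt X .
\]
Since $X\ge cn^{2-a}$ and $1/a-1/2\ge\gamma$, both terms are at most $Cn^{-\gamma}X$. $\square$

{\it Mean signal:} Next we show that $\E U(\beta)$ changes sign only at the true exponent. Let $-1/L\le\beta\le2$ and
\[
y(k)=\int_1^kz^{\alpha-\beta-1}\,dz .
\]
For old nodes with $k_u>k_v$, put $Y_t=y(k_u(t))-y(k_v(t))$. Let $Y^*_t$ equal $Y_t$ until the two degrees first coincide, and zero afterwards. Degrees rise one at a time, so $Y_t^*\ge0$.

{\bf Lemma 3.} {\em We have $\E Y_t=\E Y_t^*$, $\E[Y_t/Z_t]=\E[Y_t^*/Z_t]$, and}
\[
e^{-Ct/n}Y_0\le\E Y_t^*\le e^{Ct/n}Y_0 .
\]

{\em Proof.} Once the degrees coincide, exchanging $u$ and $v$ preserves the law of the future. It also preserves $Z_t$ and reverses the sign of $Y_t$, which proves the two identities.

Before that time the mean increment of $Y_t^*$ is $[h(k_u(t))-h(k_v(t))]/Z_t$, where $h(k)=k^\alpha[y(k+1)-y(k)]$. Since $h(k+1)/h(k)=1+O(1/k)$,
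\[
|h(k+1)-h(k)|\le Cn^{a-1}[y(k+1)-y(k)].
\]
Summing over $k$ between the two degrees bounds the mean increment by $CY_t^*/n$ in absolute value. $\square$

For any numbers $y_v$ we have the identity
\begin{equation}
\sum_vk_v^\beta x_v(\beta)y_v=\sum_{k_u>k_v}c_{uv}\,(y_u-y_v),
\label{pair}
\end{equation}
with positive coefficients $c_{uv}=k_u^\beta k_v^\beta\ln(k_u/k_v)/\sum_wk_w^\beta$. Applying it to (\ref{drift}) gives
\begin{equation}
\begin{split}
\E U(\beta)&=(\alpha-\beta)G(\beta),\\
G(\beta)&=\sum_{t<n}\sum_{k_u>k_v}c_{uv}\,\E[Y_t^*/Z_t].
\end{split}
\label{G}
\end{equation}
By Lemma 3 each expectation here is $\asymp Y_0/Z_0$. Reading (\ref{pair}) backwards, we obtain
\begin{equation}
G(\beta)\asymp n\,\frac{\mu(\alpha)-\mu(\beta)}{\alpha-\beta},\qquad
G(\alpha)\asymp n\mu'(\alpha)=J .
\label{signal}
\end{equation}
The $\beta$-derivatives of $c_{uv}$ and $Y_t^*$ are bounded by $CL$ times these quantities themselves, so $|G'|\le CLG$. Similarly $|\mu''|\le L\mu'$, because $\mu'$ and $\mu''$ are the second and third central moments of a variable with values in $[0,L]$.

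{\em Proof of Theorem 1.} Put $\Delta=\mu(\beta)-\mu(\alpha)$ and $\delta=n^{-\gamma/2}$. Lemma 2 with $\psi(r)=r^{-\beta}$ and $S=Q_0+Z_0\Delta^2$ gives, w.o.p.,
\begin{equation}
|U(\beta)-\E U(\beta)|\lesssim n^{-\gamma}(J+n\Delta^2).
\label{noise}
\end{equation}
Because $|U'|+|U''|\lesssim n$, a grid of spacing $n^{-2}$ makes this bound, and the one for $U'$ below, simultaneous in $\beta$.

Suppose first that $|\beta-\alpha|\ge\delta$. As $\mu$ is increasing and $|\mu''|\le L\mu'$, we have $n|\Delta|\ge cJ\delta$. Also $|\Delta|\le L$. The right side of (\ref{noise}) is therefore $\lesssim\delta n|\Delta|$, whereas $|\E U(\beta)|\ge cn|\Delta|$ by (\ref{signal}). So w.o.p.\ $U(\beta)$ has the sign of $\alpha-\beta$ in this whole range.

Now let $|\beta-\alpha|\le\delta$. From (\ref{G}) and $|G'|\le CLG$ we get $\E U'(\beta)=-(1+o(1))G(\alpha)$. Explicitly,
\[
-U'(\beta)=\mu'(\beta)\sum_{v,i}\left(\frac{k_v}i\right)^\beta
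+\sum_{v,i}x_v\left(\frac{k_v}i\right)^\beta\ln\frac i{k_v}.
\]
Here $\mu'(\beta)\le CJ/n$, so by Lemma 1(a) the first term fluctuates by $\lesssim J/\sqrt n$. Since $J\le nL^2$, we have $n\Delta^2\le CJ^2\delta^2/n=o(J)$, so by Lemma 2 the second term fluctuates by $\lesssim n^{-\gamma}J$. Thus w.o.p.\ $U'=-(1+o(1))G(\alpha)$ on this interval. It follows that $U$ has exactly one zero, that $|\hat\alpha-\alpha|<\delta$, and that
\begin{equation}
\hat\alpha-\alpha=(1+o(1))\,U(\alpha)/G(\alpha).
\label{lin}
\end{equation}

For the variance we have
\begin{equation}
cJ\le\E V(\alpha)=\sum_{t<n}\sum_v\E\,\frac{x_v(\alpha)^2k_v^{2\alpha}}{k_v(t)^\alpha Z_t}\le J .
\label{EV}
\end{equation}
The upper bound holds because $k_v(t)$ and $Z_t$ never decrease. The lower bound follows from Lemma 1(b) and Jensen's inequality. Lemma 2, with $x_v^2$ in place of $x_v$ and $S=L^2Q_0$, shows that $V(\alpha)/\E V(\alpha)\to1$. The increments of $U(\alpha)$ are at most $L=o(\sqrt J)$, so $U(\alpha)/\sqrt{\E V(\alpha)}\to{\cal N}(0,1)$.

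Finally, $\sqrt{V(\beta)}$ is the Euclidean norm of at most $n$ terms $x_v(k_v/i)^\beta$. Passing from $\alpha$ to $\hat\alpha$ multiplies each term by $1+o(1)$ and shifts it by $O(\Delta)$, where $n\Delta^2=o(J)$. Hence
\begin{equation}
\sigma^2=(1+o(1))\,\E V(\alpha)/G(\alpha)^2\asymp1/J,
\label{sigma}
\end{equation}
and (\ref{clt}) follows from (\ref{lin}). The argument applies to every sequence of exponents and $M$-regular windows, which gives the uniformity. $\square$

{\it Efficiency:} To prove Theorem 2 we must follow the information per step, $Q_t/Z_t$, through the window.

We begin with an upper bound. The sum defining $Q_{t+1}$ can only increase if $\mu_{t+1}$ is replaced by $\mu_t$. If the chosen node has degree $k$ and $x=\ln k-\mu_t$, its term then changes by
\[
[(k+1)^\alpha-k^\alpha]x^2+2xg(k)+(k+1)^\alpha\ln^2(1+1/k),
\]
where $g(k)=(k+1)^\alpha\ln(1+1/k)$. The first term has mean at most $CQ_t/n$, and the third is bounded. Since $x$ has mean zero, we may replace $g(k)$ by $g(k)-g(e^{\mu_t})$. This difference is at most $Cn^{a-1}|x|$ in absolute value, because $|kg'(k)|\le Ck^{\alpha-1}$. So the second term also has mean at most $CQ_t/n$.

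The entries add at most $C(1+\mu_t^2)$. At least $n/2M$ nodes have degree at most $2M^2$, which implies $\mu_t^2\le C(1+Q_t/n)$. The conditional mean of $Q_{t+1}$ is thus at most $(1+C/n)Q_t+C$. Writing $\E_s$ for the mean given the history up to $s\le t$, we conclude that
\begin{equation}
\E_sQ_t\le e^{C(t-s)/n}Q_s\quad\hbox{if }Q_s\ge cn .
\label{Qup}
\end{equation}

For a lower bound, the Cauchy--Schwarz inequality gives
\[
\sum_vk_v^\alpha x_v(\alpha)[\ln k_v(t)-\mu_t]\le\sqrt{Q_0Q_t}.
\]
By (\ref{pair}) and Lemma 3 with $\beta=\alpha$, the left side has mean at least $cQ_0$. Jensen's inequality then yields $\E Q_t^{1/a}\ge cQ_0^{1/a}\ge cn^{1/a}$.

Moreover, $Q_t^{1/a}$ is the minimum over $0\le z\le L$ of the $\ell_a$ norm of the vector with entries $k_u(t)^{\alpha/a}|\ln k_u(t)-z|^{2/a}$. Its Lipschitz constant in the degrees is therefore $\lesssim1$, and by Lemma 1(a) its relative fluctuation is $\lesssim n^{-\gamma}$. The same lemma shows that $Z_t$ has relative fluctuation $\lesssim n^{-1/2}$. So w.o.p., for all $t\le n$,
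\begin{equation}
Q_t/Z_t=(1+o(1))r_t,\qquad r_t=\E[Q_t/Z_t]\asymp J/n .
\label{r}
\end{equation}

{\em Proof of Theorem 2.} (a) Summing (\ref{r}) gives $I\asymp J$. Let $\ell(\beta)$ be the log-likelihood of the complete record. Then $\ell'(\alpha)$ is a martingale with increments at most $L$ and total conditional variance $-\ell''(\alpha)=\sum_tQ_t/Z_t=(1+o(1))I$. Also $|\ell'''|\le L|\ell''|$ and $L/\sqrt I\to0$. Hence, in probability,
\[
\ell(\alpha+h/\sqrt I)-\ell(\alpha)=h\ell'(\alpha)/\sqrt I-h^2/2+o(1),
\]
and $\ell'(\alpha)/\sqrt I\to{\cal N}(0,1)$. This is local asymptotic normality, under which the stated inequality is the H\'ajek--Le Cam minimax theorem \cite{Hajek}.

(b) Let window $j$ start at $s=jn/K$. By (\ref{r}) it is w.o.p.\ regular, with a constant depending on $K$. Applying Theorem 1 conditionally on the past, one window after another, shows that the variables $z_j=(\hat\alpha_j-\alpha)/\sigma_j$ tend to independent standard normals. By (\ref{r}) and $|\mu''|\le L\mu'$ we have $\omega_j^2=(1+o(1))r_s$, so the weights are asymptotically deterministic. Therefore
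\[
\frac{\bar\alpha-\alpha}{\bar\sigma}=\frac{\sum_j\omega_jz_j}{(\sum_j\omega_j^2)^{1/2}}\to{\cal N}(0,1).
\]

The one-step estimate in Lemma 3 and the bound $Z_{t+1}\le(1+C/n)Z_t$ do not involve $K$. For window $j$ they give $G(\alpha)\ge e^{-C/K}(n/K)Q_s/Z_s$, while (\ref{EV}) gives $\E_sV(\alpha)\le(n/K)Q_s/Z_s$. By (\ref{sigma}), $\sigma_j^{-2}\ge e^{-C/K}(n/K)\omega_j^2$ with probability tending to one, and so
\[
\bar\sigma^{-2}\ge e^{-C/K}\,\frac nK\sum_jr_{jn/K}.
\]
On the other hand, (\ref{Qup}) gives $r_t\le e^{C/K}r_s$ throughout the window, so that $I\le e^{C/K}(n/K)\sum_jr_{jn/K}$. Comparing the two bounds finishes the proof. $\square$

{\it Networks grown from a seed:} We turn to the proof of Theorem 3. Time is now counted from the seed. Enlarge $B$ to an integer such that the total degree is at most $Bt$ for $t\ge1$. Constants may depend on $B$ and $\eta$, but in part (a) they do not depend on $\alpha$. The first condition in (\ref{reg}) is immediate.

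For the third condition it suffices to find two groups of nodes, each of weight $\sum k^\alpha\ge cT$, whose log-degrees are separated by a fixed gap. At every time $t$ at least $t/2B$ nodes have degree at most $2B^2$, and all such nodes together weigh at most $2B^3t$. If $Z_T>(2B^3+1)T$, these nodes and the remaining ones are the two groups.

Otherwise let $\theta=1/16B^3$. At time $\lceil(1-\theta)T\rceil$ some degree $d\le2B^2$ is shared by at least $2\theta T$ nodes, and at least $\theta T$ of them still have degree $d$ at time $T$. As long as $Z_t\le(2B^3+1)T$, each step chooses a new one of them with probability at least $c$. So, up to an exponentially small probability, at least $cT$ of them exceed degree $d$ at time $T$. In both cases $Q_T\ge cT$.

The second condition is immediate for $\alpha\le1$. For $\alpha=1+\epsilon$ with $0<\epsilon\le1$, we show in four steps that $Z_T\ge cT^\alpha$ outside probability $4\eta$, with $c$ independent of $\epsilon$.

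(1) {\em The largest degree grows as a power.} The largest degree $k_*$ increases with probability at least $k_*^\alpha/Z_t\ge k_*/Bt$. With $b=1/2B$, the process $t^b/k_*(t)$ is therefore a supermartingale. Hence $\E[1/k_*(t)]\le t^{-b}$, and outside probability $\eta$ we have $k_*(t)\ge\eta t^b$ for all $t\ge1$.

(2) {\em The sum of $1/Z_s$ has a small tail.} The quantity $\sum_{i\ge k_*}i^{-\alpha}\le2k_*^{-\epsilon}/\epsilon$ decreases on average by at least $1/Z_t$ per step. By Jensen's inequality, $\E\sum_{s\ge t}1/Z_s\le2t^{-b\epsilon}/\epsilon$. Splitting time at the points $e^{j/\epsilon}$, $j\ge0$, gives $\E\sum_ss^{b\epsilon/2}/Z_s\le C/\epsilon$. So outside probability $\eta$,
\begin{equation}
\sum_{s\ge t}\frac1{Z_s}\le\frac C\epsilon\,t^{-b\epsilon/2}\quad\hbox{for all }t\ge1 .
\label{tail}
\end{equation}

(3) {\em Late nodes stay small.} Put $p=\lceil16B/\epsilon\rceil$ and $R=4^{16B+1}\ge4^{p\epsilon}$. A node entering at time $t$ can reach degree $4^p$ only by crossing the $p$ ranges $[2^i,2^{i+1})$, $p\le i<2p$. Under (\ref{tail}), the sum of $1/Z_s$ over one of these crossings is at most $Ct^{-b\epsilon/2}$. During that crossing the node is chosen $N=2^i$ times, while its probabilities of being chosen add up to at most $x=2NRCt^{-b\epsilon/2}$.

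The exponential supermartingale for counting processes bounds the probability of this by $(ex/N)^N$. For $t\ge t_0=\lceil e^{C'/\epsilon}\rceil$, with $C'$ large, the bound is at most $t^{-b\epsilon N/4}$, and $b\epsilon2^p/4\ge2$. The sum over $i$ and over all entries after $t_0$ is at most $4B/t_0\le\eta$. Outside these exceptional events, the nodes entering after $t_0$ always have degree below $4^p$ and total weight at most $RBt$.

(4) {\em Early nodes take over.} Let $H_t$ be the total degree of the remaining nodes, of which there are at most $Bt_0$. By convexity their weight is at least $H_t^\alpha(Bt_0)^{-\epsilon}$. Let ${\cal G}_t$ be the event that the degree bounds of steps (1) and (3) hold up to time $t$. Take $t_1=\lceil e^{C''/\epsilon}\rceil$ with $C''$ large. On ${\cal G}_t$ with $t\ge t_1$, the largest node is an early one, so $H_t\ge\eta t^b$ and the early nodes weigh at least $16RBH_t$. Thus $H_t$ increases with probability at least $\min(1/2,8H_t/t)$.

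Put $q_t=\E[1/H_t;{\cal G}_t]$. Treating the cases $H_t\le t/16$ and $H_t>t/16$ separately, we find
\[
q_{t+1}\le(1-4/t)q_t+64/t^2 .
\]
By induction $q_t\le32/t+(t_1/t)^4$, which is at most $33/t$ for $t\ge t_1^2$. If $T\ge t_1^2$, Markov's inequality gives $H_T\ge\eta T/33$ outside a further probability $\eta$. Since $t_0^\epsilon\le C$, this implies $Z_T\ge cT^\alpha$. If $T<t_1^2$, then $T^\epsilon\le C$ and simply $Z_T\ge T\ge cT^\alpha$. Conditioning on the first snapshot and applying Theorem 1 completes part (a).

For part (b) we must find the order of $Q_T$, since $Z_T$ has order $T^a$ and $\sigma^{-2}$ has the order of $nQ_T/Z_T$. We already know that $Q_T\ge cT$. For $\alpha<1$ we have $Q_T\le\sum k^\alpha\ln^2k\le CT$. For $\alpha=1$ note that $Z_t\ge(1+1/B)t$, and put $\rho=1+1/2B$. The mean increment of $\sum k^\rho$ is at most $C+\rho\sum k^\rho/Z_t$. Hence $\E\sum k^\rho\le CT$ at time $T$, and $\E Q_T\le CT$.

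For fixed $\alpha>1$, the choices that fall on a given pair of nodes form an urn with weights $k^\alpha$. Since $\sum k^{-\alpha}<\infty$, Rubin's theorem \cite{Davis} states that one of the two is almost surely chosen only finitely often. With step (3), it follows that all degrees but one stay bounded. The exceptional degree has order $T$ by step (4), so $Q_T$ has order $T\ln^2T$. This gives the second row of Table 1.

Part (c) rests on an observation from \cite{KRL}. Consider the history in which the same seed node is chosen at every step. Its weight is at least $t^\alpha$ and the other nodes weigh $O(t)$, so this history has positive probability whenever $\sum_tt^{1-\alpha}<\infty$. An estimator that is consistent at some $\alpha>2$ must therefore converge to $\alpha$ along this one history. It cannot do so for two values of $\alpha$. $\square$

{\it Internal and external links:} So far both kinds of links have followed the same power law. JNB found that their exponents may differ, and one may also wish to measure $\Pi(k)$ without assuming its form. Two snapshots are informative here as well.

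Assume only that in step $t+1$ each node of degree $k$ is chosen with a common probability $\Pi_t(k)$, which may depend on the past in any way. Put $A_k=\sum_{t<n}\Pi_t(k)$. Let $N_k$ be the number of old nodes of degree $k$, and let $\bar N_k$ be the number of these that gain no link. The Nelson--Aalen estimator of survival analysis \cite{Aalen} is then
\[
\hat A_k=\sum_{j=\bar N_k+1}^{N_k}\frac1j\approx\ln\frac{N_k}{\bar N_k},
\]
which needs no time stamps. For every integer $s\ge1$ and every $x>0$,
\begin{equation}
\Prob\left(\bar N_k\ge s,\ |\hat A_k-A_k|\ge x\right)\le\frac2{sx^2}.
\label{NA}
\end{equation}
Indeed, while $j$ of these nodes are untouched, $\hat A_k$ increases by $1/j$ with probability $j\Pi_t(k)$. So $\hat A_k-A_k$, stopped when $j<s$, is a martingale with variance at most $\sum_{j\ge s}j^{-2}\le2/s$. Chebyshev's inequality gives (\ref{NA}).

If all links follow one rate $f(k)$, then $A_k/A_l=f(k)/f(l)$ exactly, for a window of any length. If external and internal links have exponents $\alpha_e$ and $\alpha_i$, then $A_k=\tau_ek^{\alpha_e}+\tau_ik^{\alpha_i}$, however the two kinds are interleaved. Here $\tau_e$ and $\tau_i$ are the sums of the inverse normalizations over the steps of each kind. With $\xi=2^{\alpha_e}$ and $\zeta=2^{\alpha_i}$ we have
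\[
A_{4k}=(\xi+\zeta)A_{2k}-\xi\zeta A_k .
\]
The cases $k=1,2$ are two linear equations for $\xi+\zeta$ and $\xi\zeta$, with determinant $\tau_e\tau_i(\xi-\zeta)^2$. Suppose that the determinant stays away from zero and that $N_k$ and $\bar N_k$ have order $n$ for $k=1,2,4,8$. Then (\ref{NA}) determines the two exponents, as an unordered pair, with an error of order $n^{-1/2}$.

{\it Initial attractiveness:} A rate $\Pi(k)\propto k_0+k^\alpha$ with $\alpha>0$ lets isolated nodes acquire links \cite{DMS}. The statistics available to JNB did not fix $k_0$. The bound (\ref{NA}) also holds for $k=0$, and
\[
k_0=A_0/(A_1-A_0).
\]
Thus $k_0$ can be measured from a long window without knowing $\alpha$. The error has order $n^{-1/2}$, provided that $N_k$ and $\bar N_k$ have order $n$ for $k=0,1$ and that $A_1-A_0$ stays away from zero.

In summary, weighting each new link by $(k_v/i)^\alpha$ removes the need for a short window. The resulting measurement has valid error bars and the optimal order of accuracy under unknown growth, on both sides of $\alpha=1$ and through the crossover. The threshold $\alpha=2$ cannot be passed by any method. Our theorems do not cover the borderline value $\alpha=2$ itself, nor node fitness, aging, link removal or a ban on repeated links. They also leave open the best constant that can be reached with exactly two snapshots.

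\begin{thebibliography}{99}
\bibitem{BA} A.-L. Barab\'asi and R. Albert, Science {\bf 286}, 509 (1999).
\bibitem{KRL} P.L. Krapivsky, S. Redner and F. Leyvraz, Phys. Rev. Lett. {\bf 85}, 4629 (2000).
\bibitem{OS} R. Oliveira and J. Spencer, Internet Math. {\bf 2}, 121 (2005).
\bibitem{JNB} H. Jeong, Z. N\'eda and A.-L. Barab\'asi, Europhys. Lett. {\bf 61}, 567 (2003).
\bibitem{Newman} M.E.J. Newman, Phys. Rev. E {\bf 64}, 025102 (2001).
\bibitem{PAFit} T. Pham, P. Sheridan and H. Shimodaira, PLoS ONE {\bf 10}, e0137796 (2015); arXiv:1704.06017.
\bibitem{GV1} F. Gao and A. van der Vaart, Stoch. Proc. Appl. {\bf 127}, 3754 (2017).
\bibitem{Wan} P. Wan, T. Wang, R.A. Davis and S.I. Resnick, Electron. J. Stat. {\bf 11}, 3738 (2017).
\bibitem{WR} T. Wang and S.I. Resnick, Methodol. Comput. Appl. Probab. {\bf 25}, 8 (2023).
\bibitem{GV2} F. Gao and A. van der Vaart, arXiv:2111.00832.
\bibitem{GVCH} F. Gao, A. van der Vaart, R. Castro and R. van der Hofstad, Electron. J. Stat. {\bf 11}, 3979 (2017).
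\bibitem{oneshot} T. Pham, P. Sheridan and H. Shimodaira, arXiv:2103.01750.
\bibitem{LW} Z. Li and T. Wang, arXiv:2607.17597.
\bibitem{KK} P.L. Krapivsky and D. Krioukov, Phys. Rev. E {\bf 78}, 026114 (2008).
\bibitem{AK} K.B. Athreya and S. Karlin, Ann. Math. Stat. {\bf 39}, 1801 (1968).
\bibitem{Davis} B. Davis, Probab. Theory Relat. Fields {\bf 84}, 203 (1990).
\bibitem{DM} S. Dereich and P. M\"orters, Electron. J. Probab. {\bf 14}, 1222 (2009).
\bibitem{Cox} D.R. Cox, J. R. Stat. Soc. B {\bf 34}, 187 (1972).
\bibitem{Freedman} D.A. Freedman, Ann. Probab. {\bf 3}, 100 (1975).
\bibitem{HH} P. Hall and C.C. Heyde, Martingale Limit Theory and Its Application (Academic, New York, 1980), Theorem 3.2 and Corollary 3.1.
\bibitem{Hajek} J. H\'ajek, Proc. Sixth Berkeley Symp. Math. Stat. Probab. {\bf 1}, 175 (1972); L. Le Cam and G.L. Yang, Asymptotics in Statistics (Springer, New York, 2000).
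\bibitem{Aalen} O. Aalen, Ann. Stat. {\bf 6}, 701 (1978).
\bibitem{DMS} S.N. Dorogovtsev, J.F.F. Mendes and A.N. Samukhin, Phys. Rev. Lett. {\bf 85}, 4633 (2000).
\end{thebibliography}
\end{document}
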